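\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[The homogeneity problem for Picard dimensions]{Positive solutions of Schr\"odinger equations and the homogeneity problem for Picard dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf ABSTRACT.} The Picard dimension $\dim P$ of a potential $P\geq0$ in a punctured ball is the number of minimal Martin points of $\Delta-P$ over the puncture. The homogeneity problem asks whether $\dim cP$ is independent of the constant $c>0$, as it is for radial $P$. We give a negative answer in every dimension $N\geq2$ and determine all the functions $c\mapsto\dim cP$. A function $d$ occurs if and only if $\{d\leq k\}$ is a $G_\delta$ set for each finite $k$ and the set where $d$ is uncountable is analytic. The same conditions characterize the number of minimal positive solutions of $\Delta_gu=\lambda u$ on a complete surface, as a function of $\lambda>0$.

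\section{Introduction}

This paper concerns the nonnegative solutions of the Schr\"odinger equation
\begin{equation}\label{eq}
\Delta u=cPu
\end{equation}
in the punctured ball $\Omega=\{x\in\R^N:0<|x|<1\}$, $N\geq2$, and their dependence on the coupling constant $c>0$.

\subsection{Assumptions}
The potential $P$ is a \emph{density}, that is, a nonnegative, locally H\"older continuous function on $\{0<|x|\leq1\}$. No symmetry and no growth condition at the origin are imposed. Solutions are classical.

\subsection{The Picard dimension}

\begin{definition}
The nonnegative solutions of $\Delta u=Pu$ in $\Omega$ that vanish continuously on the unit sphere form a convex cone. The number of its extreme rays is the \emph{Picard dimension} $\dim P$. The \emph{Picard principle} holds for $P$ if $\dim P=1$.
\end{definition}

Thus $\dim P$ counts the minimal Martin points over the origin. The Picard principle says that there is only one positive singularity up to a factor; for $P=0$ this is the classical theorem of B\^ocher and Picard. The dimension always belongs to
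$$\mathbb D=\{1,2,3,\dots\}\cup\{\aleph_0,\cc\},$$
where $\cc$ is the cardinal of the continuum.

The \emph{homogeneity problem}, which goes back to the work of Nakai and his collaborators, asks whether
\begin{equation}\label{hom}
\dim cP=\dim P\qquad\text{for all }c>0.
\end{equation}

\subsection{Main results}
Recall that a subset of $(0,\infty)$ is \emph{analytic} if it is the projection of a Borel subset of the plane.

\begin{definition}\label{adm}
A function $d:(0,\infty)\to\mathbb D$ is \emph{admissible} if
\begin{itemize}
\item[(i)] $\{c:d(c)\leq k\}$ is a $G_\delta$ set for every integer $k\geq1$,
\item[(ii)] $\{c:d(c)=\cc\}$ is analytic.
\end{itemize}
\end{definition}

\begin{theorem}\label{I-1}
Let $N\geq2$ and $d:(0,\infty)\to\mathbb D$. There is a density $P$ such that
$$\dim cP=d(c)\qquad\text{for every }c>0$$
if and only if $d$ is admissible. In that case $P$ can be chosen of class $C^\infty$, with $P\geq|x|^{-2}$.
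\end{theorem}

The function equal to $1$ on a $G_\delta$ set and to $2$ elsewhere is admissible. This gives the following.

\begin{corollary}
A set $E\subset(0,\infty)$ is the set of all $c$ such that the Picard principle holds for $cP$, for some density $P$, if and only if $E$ is a $G_\delta$ set. In particular \eqref{hom} is false.
\end{corollary}

For instance, the Picard principle may hold for $cP$ exactly when $c$ is irrational, but it cannot hold exactly when $c$ is rational. Theorem \ref{I-1} also shows that $c\mapsto\dim cP$ need not be a Borel function.

In dimension two, $c$ is an eigenvalue of the Laplacian of the metric $P|dx|^2$, and we obtain a geometric statement.

\begin{theorem}\label{I-2}
A function $d:(0,\infty)\to\mathbb D$ is admissible if and only if there is a smooth complete metric $g$ on $\R^2$ such that, for every $\lambda>0$, the cone of nonnegative solutions of $\Delta_gu=\lambda u$ has exactly $d(\lambda)$ extreme rays.
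\end{theorem}

The proofs of both theorems are completed in Section \ref{s:main}.

Most of the earlier work deals with $N=2$. For radial densities, Nakai \cite{N1} proved that the dimension is $1$ or $\cc$, and \eqref{hom} was established by Kawamura and Nakai \cite{KN}. Kawamura \cite{K1} proved the Picard principle for all densities $P=O(|x|^{-2})$, so \eqref{hom} holds in this class too. For the behaviour of the principle under sums of densities see \cite{N2,K2}.

For general densities, Nakai and Tada showed that every element of $\mathbb D$ is a Picard dimension \cite{NT1}, and that $P_1\leq P_2$ does not imply $\dim P_1\leq\dim P_2$ \cite{NT2}. Theorem \ref{I-1} contains both facts, the second with $P_2=2P_1$. The results closest to ours are those of Tada \cite{T} and Imai \cite{I}, who disproved \eqref{hom} for radial potentials that are allowed to take \emph{negative} values. Tada's example has $\dim P=1$ and $\dim(P/4)>1$. We know of no earlier counterexample with $P\geq0$, and of no earlier description of the functions $c\mapsto\dim cP$.

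Picardello and Woess \cite{PW} introduced the notion of a stable Martin boundary, which requires independence of the eigenvalue away from the critical one; see also \cite{DG}. Theorem \ref{I-2} describes how far the size of the minimal boundary of a surface can be from stable.

The idea of imitating a Dirichlet boundary by a very large density is taken from \cite{NT1,NT2}. We also use the boundary Harnack principle \cite{An}, exponential barriers of the kind familiar from \cite{Ag}, and the classical coding of analytic sets by trees \cite{Ke}. The main new tool is a \emph{switch}. It consists of two thin tubes, chosen so that the first transmits exponentially more than the second when $c$ lies in a prescribed interval, and exponentially less when $c$ lies outside a slightly larger one. An infinite sequence of switches decides, for each $c$ separately, which positive solutions remain distinct.

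\section{A set theoretic coding result}\label{s:set}

We first express an admissible function in terms of linear orders. An \emph{initial segment} of a linearly ordered set is a subset, possibly empty, that contains all the predecessors of its elements.

\begin{proposition}\label{code}
Let $d$ be admissible. There are a countably infinite linearly ordered set $Q$ and $F_\sigma$ sets $O_r\subset(0,\infty)$, $r\in Q$, such that the sets $Q_c=\{r:c\in O_r\}$ have the following properties.
\begin{itemize}
\item[(a)] If $d(c)\leq\aleph_0$, every nonempty subset of $Q_c$ has a largest element, and $1+\operatorname{card}Q_c=d(c)$.
\item[(b)] If $d(c)=\cc$, then $Q_c$ has $\cc$ initial segments.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathcal S=\{s_1,s_2,\dots\}$ be the set of finite sequences of nonnegative integers. Write $s\prec s'$ if $s$ properly extends $s'$, or if $s$ is smaller than $s'$ at the first place where they differ. This is the Kleene--Brouwer order. It is linear, and it well-orders a tree $T\subset\mathcal S$ if and only if $T$ has no infinite branch \cite[2.12]{Ke}.

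The set $\{d=\cc\}$ is analytic, so it is obtained from closed sets by the Souslin operation \cite[25.7]{Ke}. That is, there are closed sets $C_s\subset(0,\infty)$, decreasing when $s$ is extended, such that $d(c)=\cc$ if and only if the tree $T_c=\{s:c\in C_s\}$ has an infinite branch. Replace $C_s$ by $C_{\lfloor s/2\rfloor}$, where each entry of $s$ is halved and rounded down. Then $T_c$ has $\cc$ infinite branches as soon as it has one.

Let $Q$ consist of $\mathcal S$ and of new symbols $1^*,2^*,\dots$. Order $\mathcal S$ by the reverse of $\prec$, put $1^*>2^*>\cdots$, and let $\mathcal S$ precede all the new symbols. Set
$$O_{s_n}=\{d>n\}\cap C_{s_n},\qquad O_{n^*}=\{d>n\}\setminus C_{s_n}.$$
These are $F_\sigma$ sets. The set $Q_c$ contains exactly one of $s_n$, $n^*$ if $n<d(c)$, and neither if $n\geq d(c)$. If $d(c)\leq\aleph_0$, then $Q_c\cap\mathcal S\subset T_c$ is well-ordered by $\prec$. This proves (a).

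If $d(c)=\cc$, then $Q_c\cap\mathcal S=T_c$. For an infinite branch $\alpha$ of $T_c$, let $\alpha|n$ denote its first $n$ terms, and put
$$X_\alpha=\{s\in T_c:\ \alpha|n\preceq s\text{ for some }n\}.$$
This is an initial segment of $Q_c$. Suppose two branches $\alpha,\beta$ first differ at the $n$-th term, where $\alpha$ is smaller. Then $\alpha|n\prec\beta|m$ for all $m$, so $\alpha|n\in X_\alpha\setminus X_\beta$. This proves (b).
\end{proof}

\section{Standard facts about positive solutions}\label{s:known}

Let $S$ be the unit sphere of $\R^N$. Put $t=-\log|x|$ and $\theta=x/|x|$, and multiply $u$ by $|x|^{(N-2)/2}$. Equation \eqref{eq} becomes
\begin{equation}\label{cyl}
\Delta u=(\kappa+cp)u,\qquad \kappa=\tfrac14(N-2)^2,\quad p=|x|^2P,
\end{equation}
on $(0,\infty)\times S$, where now $\Delta=\partial_t^2+\Delta_\theta$. We use these variables from now on. A nonnegative solution of \eqref{cyl} is called a \emph{$c$-solution}.

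Write $M_a=(0,a)\times S$. Fix a closed ball $B\subset M_1$ with centre $o$, and let $\|\cdot\|$ be the norm of $C(B)$. A $c$-solution $u$ is \emph{normalized} if $u(o)=1$. By unique continuation \cite{Ar}, a solution of \eqref{cyl} in a connected open set containing $B$ is determined by its restriction to $B$. We therefore regard solutions as elements of $C(B)$. All distances between solutions refer to $\|\cdot\|$.

\smallskip
{\sl The set of normalized solutions.} Let $\K_c$ be the set of normalized $c$-solutions in $(0,\infty)\times S$ that vanish at $t=0$. Suppose $c_n\to c>0$ and $a_n\to\infty$. By Harnack's inequality and the maximum principle, any sequence of normalized $c_n$-solutions in $M_{a_n}$ vanishing at $t=0$ has a subsequence converging to an element of $\K_c$. In particular $\K_c$ is nonempty, convex and compact. It has $\dim cP$ extreme points. These are linearly independent, by the uniqueness of the Martin representation \cite[Chapter 7]{Pi}.

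\smallskip
{\sl Boundary estimates.} We use two consequences of the boundary Harnack principle, and only for smooth boundaries and bounded potentials; see \cite{An} and \cite[Chapter 8]{Pi}.

The first is the Carleson estimate. A $c$-solution that vanishes on a smooth open piece of the boundary is bounded, near each compact part of that piece, by a constant times its value at a fixed nearby interior point. The constant depends only on the local geometry and on a local bound for the potential.

The second is the description of the Martin boundary of $M_a$. Let $a\geq1$ and let $p\geq0$ be smooth on $\overline M_a$. For $y\in S$ there is a unique normalized $c$-solution $K^a_c(y)$ in $M_a$ that vanishes on $\partial M_a\setminus\{(a,y)\}$. We call it the \emph{kernel with pole $y$}. It is unbounded near $(a,y)$, so kernels with distinct poles are linearly independent. If $Y\subset S$ is finite, a normalized $c$-solution in $M_a$ that vanishes on $\partial M_a\setminus(\{a\}\times Y)$ is a convex combination of the kernels with poles in $Y$.

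\begin{lemma}\label{holes}
Let $Y\subset S$ be finite, $c_n\to c>0$ and $\rho_n\to0$. Let $u_n$ be normalized $c_n$-solutions in $M_a$ that vanish at all points of $\partial M_a$ at distance more than $\rho_n$ from $\{a\}\times Y$. Then a subsequence converges, uniformly on compact subsets of $\overline M_a\setminus(\{a\}\times Y)$, to a convex combination of the $K^a_c(y)$, $y\in Y$. In particular $K^a_c(y)$ is continuous in $(c,y)$.
\end{lemma}

\begin{proof}
The Harnack and Carleson estimates bound $u_n$ on each such compact set, for large $n$. Interior and boundary regularity then give a convergent subsequence. Its limit is a normalized $c$-solution vanishing on $\partial M_a\setminus(\{a\}\times Y)$.
\end{proof}

{\sl Large potentials.} The next lemma will let us replace a Dirichlet condition by a large potential.

\begin{lemma}\label{wall}
Let $u_n\geq0$ be continuous and locally uniformly bounded in an open set $D\subset\R\times S$, with $\Delta u_n\geq\kappa u_n$ in the sense of distributions. Suppose that $u_n\to0$ in $L^1_{loc}(G)$, where $G\subset D$ is open. If $G$ has positive lower Lebesgue density at $x\in D$, then $u_n(x_n)\to0$ whenever $x_n\to x$.
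\end{lemma}

\begin{proof}
After returning to the original variables we may assume that the $u_n$ are subharmonic in an open subset of $\R^N$. The function $u^*(y)=\limsup_{n\to\infty,\,y'\to y}u_n(y')$ is finite and upper semicontinuous. The mean value inequality and Fatou's lemma give, for small $\rho$,
$$u^*(x)\leq\frac{|B(x,\rho)\setminus G|}{|B(x,\rho)|}\,\sup_{B(x,\rho)}u^*.$$
Letting $\rho\to0$ we get $u^*(x)\leq(1-\tau)u^*(x)$ for some $\tau>0$.
\end{proof}

The hypothesis $u_n\to0$ in $L^1_{loc}(G)$ holds if $\Delta u_n=V_nu_n$ in $G$ and $V_n\to\infty$ locally uniformly in $G$. Indeed $\int V_nu_n\psi=\int u_n\Delta\psi$ is bounded for each $\psi\in C_c^\infty(G)$.

\smallskip
{\sl The necessary conditions.} The easy half of Theorem \ref{I-1} follows from the compactness noted above.

\begin{proposition}\label{nec}
For every density $P$, the function $c\mapsto\dim cP$ is admissible.
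\end{proposition}

\begin{proof}
The set $\{(c,u):c\in J,\ u\in\K_c\}$ is compact for each compact $J\subset(0,\infty)$. Hence
$$g_k(c)=\max\Big\{\det\Big(\int_Bu_iu_j\Big)_{0\leq i,j\leq k}:\ u_0,\dots,u_k\in\K_c\Big\}$$
is nonnegative and upper semicontinuous, and its zero set is a $G_\delta$. By the Krein--Milman theorem and the linear independence of extreme points, this zero set is $\{c:\dim cP\leq k\}$.

The pairs $(c,\frac12(u+u'))$ with $1/n\leq c\leq n$, $u,u'\in\K_c$ and $\|u-u'\|\geq1/n$ form a compact set. It follows that
$$\mathcal E=\{(c,u):u\text{ is an extreme point of }\K_c\}$$
is a $G_\delta$ subset of $(0,\infty)\times C(B)$. So each section $\mathcal E_c$ is countable or has cardinal $\cc$. By the Mazurkiewicz--Sierpi\'nski theorem \cite[29.19]{Ke}, for an analytic subset of a product of Polish spaces, the set of points whose section is uncountable is analytic. This gives condition (ii).
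\end{proof}

\section{Transmission through thin tubes}\label{s:tubes}

Let $a\geq1$ and let $p\geq1$ be smooth on $\overline M_a$. Assume that $p$ remains smooth when it is extended by $1$ to $t>a$. We attach to $M_a$ some rooms, joined to it by thin tubes.

Let $\omega_1,\dots,\omega_m\subset S$ be open geodesic balls of radius less than $\pi/2$, with disjoint closures. Let $Z$ be a finite subset of their union that meets each of them. For each $z\in Z$ fix a number $\mu_z>0$ and a function $b_z\in C_c^\infty(a,a+1)$ with $b_z\geq0$.

Denote by $D(z,\rho)$ the geodesic ball of $S$ with centre $z$ and radius $\rho$. Let $\rho_z$ be the radius of the ball of $\R^{N-1}$ whose first Dirichlet eigenvalue is $\mu_z$. For large $L$ define the \emph{tubes} and the \emph{rooms}
$$T_z=[a,a+1]\times D(z,\rho_z/L),\qquad R_l=(a+1,a+2)\times\omega_l.$$
Let $W_L$ be the union of $M_a$, the tubes and the rooms. It is a connected open set satisfying an exterior cone condition. The face of $T_z$ at $t=a$ is called its \emph{mouth}.

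Fix smooth functions $\eta_z\geq0$ on $S$ with disjoint supports, such that $\eta_z=1$ near $z$. Extend $p$ to $t>a$ by
\begin{equation}\label{qL}
q_L(t,\theta)=1+L^2\sum_{z\in Z}b_z(t)\eta_z(\theta).
\end{equation}
In $W_L$, $c$-solutions refer to this extension. The \emph{cost} of the tube $T_z$ is
$$\phi_z(c)=\int_a^{a+1}\sqrt{\mu_z+cb_z(t)}\,dt.$$
A solution with a pole in a room reaches $M_a$ essentially through the cheapest tubes of that room. The precise statement is as follows.

\begin{proposition}\label{tubes}
Fix $l$ and $y\in\omega_l$, and put $\zeta=(a+2,y)$. Let $L\to\infty$ along a sequence, and let $c_L\to c>0$. Let $u_L$ be a normalized $c_L$-solution in $W_L$ that vanishes continuously on $\partial W_L\setminus\{\zeta\}$. Then a subsequence of $(u_L)$ converges in $C(B)$ to a convex combination of the kernels $K^a_c(z)$, where $z$ runs over the points of $Z\cap\omega_l$ at which $\phi_z(c)$ is smallest.
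\end{proposition}

\begin{proof}
Constants are independent of $L$. Fix $x_1\in R_l$ and put $U=u_L/u_L(x_1)$. The potential in $R_l$ is $\kappa+c_L$. So the Harnack and Carleson estimates bound $U$ on the curved boundary of a small fixed half-ball of $R_l$ centred at $\zeta$. By the maximum principle,
\begin{equation}\label{bound}
U\leq C\quad\text{outside this half-ball.}
\end{equation}

Let $W'=W_L\setminus\overline R_l$. For $z\in Z\cap\omega_l$, let $U_z$ be the solution in $W'$ that equals $U$ on the face of $T_z$ at $t=a+1$ and vanishes on the rest of $\partial W'$. These boundary data are continuous. We have $U_z>0$ in $W'$, and
\begin{equation}\label{sum}
U=\sum_{z\in Z\cap\omega_l}U_z\quad\text{in }W'.
\end{equation}
Fix $z\in Z\cap\omega_l$, and drop the index $z$ from $\mu$, $b$, $\rho$ and $\phi$.

\smallskip
a) {\sl Barriers.} Let $0<\delta<\sqrt\mu/2$, and choose $s>0$ with $|\mu s^{-2}-\mu|<\delta\sqrt\mu/2$. Let $e_s$ be the first Dirichlet eigenfunction of $D(z,s\rho/L)$, with maximum $e_s(z)=1$. After dilation by $L$, the metric of this ball converges smoothly to the Euclidean one. Hence the eigenvalue is $(\mu s^{-2}+o(1))L^2$. For the same reason, if $s>1$, then $e_s\geq\tau$ on $D(z,\rho/L)$ for some constant $\tau>0$.

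For a fixed smooth function $\Phi(t)$, the functions $h=e_s(\theta)e^{\pm L\Phi(t)}$ satisfy, in the tube,
\begin{equation}\label{barrier}
(\Delta-\kappa-c_Lq_L)h=L^2\big(\Phi'^2-\mu s^{-2}-cb+o(1)\big)h.
\end{equation}
For large $L$ they are therefore subsolutions if $\Phi'=\sqrt{\mu+cb}+\delta$, and supersolutions if $\Phi'=\sqrt{\mu+cb}-\delta$. In both cases we take $\Phi(a)=0$.

\smallskip
b) {\sl Lower bound.} Take $s<1$ and $\Phi'=\sqrt{\mu+cb}+\delta$. Each point of $\{a+1\}\times D(z,s\rho/L)$ is joined to $x_1$ by a Harnack chain of $O(\log L)$ balls in $W_L$. The potential is bounded on these balls, because $b$ vanishes near $a+1$. Hence $U\geq L^{-C}$ on this disc.

The function $h=e_s(e^{L\Phi}-1)$ is a subsolution in $(a,a+1)\times D(z,s\rho/L)$, since $-e_s$ is one. It vanishes at $t=a$ and on the lateral boundary. So $U\geq L^{-C}e^{-L\Phi(a+1)}h$ in this cylinder.

At the point $(a+1/L,z)$ we have $h\geq e^{\sqrt\mu}-1$. This point is joined to $o$ by another chain of $O(\log L)$ balls on which the potential is bounded. Therefore
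\begin{equation}\label{lower}
U(o)\geq L^{-C}e^{-L(\phi(c)+\delta)}.
\end{equation}

\smallskip
c) {\sl Upper bound.} Take $s>1$ and $\Phi'=\sqrt{\mu+cb}-\delta$. Let $A$ be the maximum of $U_z$ on the closure of the mouth of $T_z$. By \eqref{bound} and the maximum principle,
$$U_z\leq\tau^{-1}e_s\big(Ae^{-L\Phi(t)}+Ce^{L(\Phi(t)-\Phi(a+1))}\big)\quad\text{in }T_z.$$
Fix $k>0$ with $\tau^{-1}e^{-k\sqrt\mu/2}\leq\frac12$. On the cross-section of $T_z$ at $t=a+k/L$ we get
$$U_z\leq\tfrac12A+C'e^{-L\Phi(a+1)}.$$

Remove from $W'$ the part of $T_z$ where $t\geq a+k/L$. On the boundary of the remaining domain, $U_z$ vanishes outside this cross-section. So the last inequality holds throughout that domain, and in particular on the mouth. It follows that $A\leq2C'e^{-L\Phi(a+1)}$, and then
\begin{equation}\label{upper}
U_z(o)\leq2C'e^{-L(\phi(c)-\delta)}.
\end{equation}

\smallskip
d) {\sl The limit of $U_z/U_z(o)$.} By Lemma \ref{holes}, a subsequence of $U_z/U_z(o)$ converges to a convex combination of the $K^a_c(z')$, $z'\in Z$. About each point $(a,z')$ with $z'\neq z$ take a small fixed half-ball of $M_a$. The subsequence is bounded on the curved boundaries of these half-balls.

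Consider the part of $W'$ formed by these half-balls, the tubes other than $T_z$, and the rooms other than $R_l$. On its boundary, $U_z$ vanishes outside the curved boundaries just mentioned. By the maximum principle, the limit is bounded near $(a,z')$ for each $z'\neq z$. It is therefore $K^a_c(z)$.

\smallskip
Finally, by \eqref{sum}, $u_L$ is the convex combination of the functions $U_z/U_z(o)$ with weights $U_z(o)/U(o)$. If $\phi_z(c)$ is not smallest, apply \eqref{upper} to $z$ and \eqref{lower} to a cheapest tube, with $\delta$ small. This shows that the weight of $z$ tends to zero.
\end{proof}

\section{Splittings and switches}\label{s:step}

Fix an open arc of a great circle of $S$, of length less than $\pi$, and order its points from left to right. A \emph{stage} consists of a number $a\geq1$, a function $p$ on $\overline M_a$ as in Section \ref{s:tubes}, and poles $y_1<\dots<y_m$ on this arc. Its \emph{kernels} are the functions $v_l^c=K^a_c(y_l)$.

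We consider two operations on a stage. A \emph{splitting} is specified by an index $1\leq i\leq m$. A \emph{switch} is specified by an index $2\leq i\leq m$ and by a compact interval $I$ contained in an open interval $I^*\subset(0,\infty)$.

\begin{proposition}\label{step}
Let a stage, a splitting or a switch, a compact interval $J\subset(0,\infty)$ and $\eps>0$ be given. There is a stage on $M_{a+2}$, whose potential extends $p$ and whose kernels we denote by $w_l^c$, such that the following hold for all $c\in J$.
\begin{itemize}
\item[(a)] Every normalized $c$-solution in $M_{a+2}$ vanishing at $t=0$ is within $\eps$ of the convex hull of $v_1^c,\dots,v_m^c$.
\item[(b)] For a splitting, there are $m+1$ new kernels. They are within $\eps$ of $v_1^c,\dots,v_i^c,v_i^c,\dots,v_m^c$ respectively.
\item[(c)] For a switch, there are $m$ new kernels, and $\|w_l^c-v_l^c\|\leq\eps$ for $l\neq i$. The kernel $w_i^c$ is within $\eps$ of the segment $[v_{i-1}^c,v_i^c]$. Moreover
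$$\|w_i^c-v_{i-1}^c\|\leq\eps\ \text{ if }c\in I,\qquad\|w_i^c-v_i^c\|\leq\eps\ \text{ if }c\notin I^*.$$
\end{itemize}
\end{proposition}

\begin{proof}
a) {\sl Choice of the rooms and tubes.} For a splitting, let $Z=\{y_1,\dots,y_m\}$ and let $\omega_l$ be a small ball about $y_l$. Take $\mu_z=1$ and $b_z=0$ for all $z$. The new poles are the $y_l$ and one more point of the arc in $\omega_i$.

For a switch, choose $z_0\in(y_{i-1},y_i)$ so close to $y_{i-1}$ that
\begin{equation}\label{near}
\|K^a_c(z_0)-v_{i-1}^c\|\leq\eps/3\qquad\text{for }c\in J.
\end{equation}
Let $Z=\{z_0,y_1,\dots,y_m\}$. Let $\omega_i$ be the ball having as a diameter an arc slightly larger than $[z_0,y_i]$. For $l\neq i$ let $\omega_l$ be a small ball about $y_l$. The closures can be kept disjoint. The new poles are $y_1,\dots,y_m$.

We claim that the two tubes of $R_i$ can be chosen so that
\begin{equation}\label{costs}
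\phi_{z_0}<\phi_{y_i}\ \text{ on }I,\qquad\phi_{z_0}>\phi_{y_i}\ \text{ on }J\setminus I^*.
\end{equation}
Take $c_1<c_2$ in $I^*$ with $I\subset(c_1,c_2)$. The function $f(s)=\sqrt{1+s^2}$ is increasing and strictly convex for $s>0$, and $f(s)/s$ is decreasing. So its chord $\alpha+\beta s$ through the points with abscissae $\sqrt{1+c_1}$ and $\sqrt{1+c_2}$ has $\alpha,\beta>0$. By convexity,
$$\sqrt{2+c}-\big(\alpha+\beta\sqrt{1+c}\,\big)$$
is negative on $(c_1,c_2)$ and positive outside $[c_1,c_2]$.

Now $\sqrt{2+c}$ is the cost associated with $\mu=2$ and $b=1$. Likewise $\alpha+\beta\sqrt{1+c}$ is the cost associated with $\mu=(\alpha+\beta)^2$ and with $b$ equal to $\mu$ on an interval of length $\beta/(\alpha+\beta)$ and to $0$ elsewhere. Approximate these two functions $b$ in $L^1$ by nonnegative functions in $C_c^\infty(a,a+1)$. The costs converge locally uniformly in $c$, and \eqref{costs} follows. For the other tubes take $\mu_z=1$ and $b_z=0$.

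\smallskip
b) {\sl Choice of $L$.} Call a \emph{model kernel} with pole $y$ any normalized $c$-solution in $W_L$ vanishing on $\partial W_L\setminus\{(a+2,y)\}$. The sets $J$, $J\cap I$ and $J\setminus I^*$ are compact. So Lemma \ref{holes}, Proposition \ref{tubes}, \eqref{near} and \eqref{costs} allow us to fix $L$ so large that, for all $c\in J$:
\begin{itemize}
\item[(1)] every normalized $c$-solution in $M_a$ that vanishes on $\partial M_a$ outside the closures of the mouths is within $2\eps/3$ of the convex hull of the $v_l^c$;
\item[(2)] any model kernels with the new poles satisfy (b), or (c), with $2\eps/3$ in place of $\eps$.
\end{itemize}

\smallskip
c) {\sl Choice of the potential.} Take smooth functions $\chi_1,\chi_2\geq0$ on $\R\times S$ such that
$$\{\chi_k>0\}=\big((a+k-1,a+k)\times S\big)\setminus\overline W_L,\qquad k=1,2.$$
Extend $p$ to $\overline M_{a+2}$ by $q_L+H_1\chi_1+H_2\chi_2$, where $H_1,H_2>0$. With the new poles this defines a stage. In $W_L$ its potential does not depend on $H_1$ or $H_2$.

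Let $H_1,H_2\to\infty$ along any sequences, and let $c_n\to c$ in $J$. Consider the kernels with a given new pole $y\in\omega_l$, rescaled to have the value $1$ at a fixed point of $R_l$. As in \eqref{bound}, they are uniformly bounded outside each half-ball about $\zeta=(a+2,y)$. A subsequence converges locally uniformly in $W_L$ to a positive $c$-solution.

Extend these functions by zero to $t<0$ and to $t>a+2$. They tend to zero in $L^1_{loc}$ of the open set
$$\{\chi_1>0\}\cup\{\chi_2>0\}\cup\{t<0\}\cup\{t>a+2\},$$
which has positive lower density at every point of $\partial W_L$. By Lemma \ref{wall}, the limit vanishes continuously on $\partial W_L\setminus\{\zeta\}$. After normalization it is a model kernel. In view of (2), there is $H_0$ such that (b), or (c), holds for all $c\in J$ whenever $H_1,H_2\geq H_0$.

Now fix $H_2=H_0$ and let $H_1\to\infty$. Let $u_n$ be normalized $c_n$-solutions in $M_{a+2}$ vanishing at $t=0$, with $c_n\to c$ in $J$. The union of $W_L$ and $(a+1,a+2)\times S$ is connected, and the potential there does not depend on $H_1$. So Harnack's inequality bounds $u_n$ on $\{t=a+\frac32\}$, and the maximum principle bounds it in $M_{a+3/2}$.

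By Lemma \ref{wall}, a subsequence converges in $M_a$ to a function of the kind described in (1). Hence (a) holds for all $c\in J$ once $H_1\geq H_0$ is large enough.
\end{proof}

\section{Densities with prescribed Picard dimensions}\label{s:main}

\begin{theorem}\label{real}
Let $Q$ be a countably infinite linearly ordered set. For $r\in Q$ let $O_r\subset(0,\infty)$ be an $F_\sigma$ set, and put $Q_c=\{r:c\in O_r\}$. There is a smooth density $P\geq|x|^{-2}$ such that, for every $c>0$:
\begin{itemize}
\item[(i)] $\dim cP$ is at least the number of initial segments of $Q_c$;
\item[(ii)] $\dim cP=1+\operatorname{card}Q_c$ if every nonempty subset of $Q_c$ has a largest element.
\end{itemize}
\end{theorem}

We first construct $P$, and then study $\K_c$ in three lemmas.

\smallskip
{\sl The tasks.} Enumerate $Q$, and let $Q^l$ be the set of its first $l$ elements. Adjoin to $Q$ two end points $\pm\infty$. For $s\in Q$ write
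$$(0,\infty)\setminus O_s=\bigcap_{l\geq1}G_{s,l},$$
where the sets $G_{s,l}$ are open and decrease with $l$. For $r<r'$ in $Q^l\cup\{\pm\infty\}$ put
$$V(l,r,r')=\bigcap\{G_{s,l}:\ s\in Q^l,\ r<s<r'\}.$$
An empty intersection is understood as $(0,\infty)$.

For each of these open sets $V$ choose countably many pairs $I\subset I^*\subset V$, with $I$ a compact interval and $I^*$ an open interval. We require that the intervals $I$ cover $V$, and that each point belongs to $I^*$ for only finitely many pairs. Each resulting tuple $(l,r,r',I,I^*)$ is called a \emph{task}, and $l$ is its \emph{level}. List the tasks in a sequence, without repetition.

\smallskip
{\sl The construction.} Stage $1$ has $a=1$, $p=1$ and a single pole. At each stage finitely many elements of $Q$ have been \emph{inserted}, none at first. They divide the order into gaps. The poles, and hence the kernels, correspond to these gaps from left to right.

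To insert a new element, we split the pole of the gap that contains it. A switch \emph{across} an inserted element $s$ is a switch whose poles $y_{i-1}$ and $y_i$ correspond to the gaps immediately to the left and to the right of $s$.

We treat the tasks in turn. Let the $n$-th task be $(l,r,r',I,I^*)$. First insert, one at a time, the elements of $Q^{\max(n,l)}$ not yet inserted. Then apply a switch with intervals $I,I^*$ across each inserted $s$ such that $r<s<r'$, going from left to right. We call this finite sequence of switches the \emph{sweep} of the task.

Altogether we obtain an infinite sequence of operations. The $j$-th one leads from stage $j$ to stage $j+1$. We perform it by Proposition \ref{step} with $J_j=[1/(j+1),j+1]$ and with a tolerance $\eps_j$ chosen as follows. The kernels $v^c_{j,i}$ of stage $j$ are linearly independent and continuous in $c$. So there is $\sigma_j\in(0,1]$ such that
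\begin{equation}\label{sigma}
\Big\|\sum_i\alpha_iv^c_{j,i}\Big\|\geq\sigma_j\sum_i|\alpha_i|\qquad\text{for all }\alpha_i\in\R,\ c\in J_j.
\end{equation}
Set $\eps_j=2^{-j}\min(\sigma_1,\dots,\sigma_j)$. Then
\begin{equation}\label{delta}
\delta_j:=\sum_{k\geq j}\eps_k\leq2^{1-j}\sigma_j.
\end{equation}
The stages define a smooth function $p\geq1$ on $[0,\infty)\times S$, and we put $P=|x|^{-2}p$.

\smallskip
From now on $c>0$ is fixed, and $j$ is always so large that $c\in J_j$. Say that an operation \emph{crosses} $s$ if it is a switch across $s$ and $c\in I^*$.

\begin{lemma}\label{finite}
Each $s\in Q_c$ is crossed only finitely many times.
\end{lemma}

\begin{proof}
There is $l_0$ such that $s\in Q^l$ and $c\notin G_{s,l}$ for all $l\geq l_0$. A task of level $l\geq l_0$ with $r<s<r'$ has $I^*\subset G_{s,l}$, so its sweep does not cross $s$. There are finitely many triples $(l,r,r')$ with $l<l_0$, and each gives finitely many tasks with $c\in I^*$.
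\end{proof}

Let $r<r'$ belong to $Q_c\cup\{\pm\infty\}$. For large $j$, let $\mathcal H_j(r,r')$ be the convex hull of the kernels of stage $j$ whose gaps lie between $r$ and $r'$. Define
$$F(r,r')=\Big\{u\in\K_c:\ \liminf_{j\to\infty}\dist\big(u,\mathcal H_j(r,r')\big)=0\Big\}.$$

Up to the error $\eps_j$, a switch changes only one kernel, and moves it towards its left neighbour. So $\mathcal H_{j+1}(r,r')$ lies within $\eps_j$ of $\mathcal H_j(r,r')$, unless the $j$-th operation crosses $r$. Consequently
\begin{equation}\label{trap}
\dist\big(u,\mathcal H_j(r,r')\big)\leq\delta_j\qquad\text{for all }u\in F(r,r'),
\end{equation}
provided that $\mathcal H_j(r,r')$ is defined and no operation of index $\geq j$ crosses $r$. By Lemma \ref{finite} this is the case for all large $j$. In particular $F(r,r')$ is closed and convex.

By the compactness recalled in Section \ref{s:known}, any sequence $w_j\in\mathcal H_j(r,r')$ has a subsequence converging to an element of $F(r,r')$. Hence $F(r,r')\neq\emptyset$. For the same reason, if $s\in Q_c$ and $r<s<r'$, every $u\in F(r,r')$ can be written as
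\begin{equation}\label{join}
u=\vartheta u_-+(1-\vartheta)u_+,\qquad u_-\in F(r,s),\quad u_+\in F(s,r'),\quad0\leq\vartheta\leq1.
\end{equation}
Finally, $F(-\infty,\infty)=\K_c$ by Proposition \ref{step}(a).

\begin{lemma}\label{faces}
For $s\in Q_c$, the sets $F(-\infty,s)$ and $F(s,\infty)$ are disjoint faces of $\K_c$. If $r<s$ and $r\in Q_c\cup\{-\infty\}$, then
$$F(r,\infty)\cap F(-\infty,s)=F(r,s).$$
\end{lemma}

\begin{proof}
By \eqref{sigma} and the Hahn--Banach theorem, there is a linear functional $\Lambda_j$ on $C(B)$, of norm at most $1/\sigma_j$, that equals $1$ on the kernels of stage $j$ to the left of $s$ and $0$ on those to the right. By \eqref{delta} and \eqref{trap}, $\Lambda_j\to1$ on $F(-\infty,s)$ and $\Lambda_j\to0$ on $F(s,\infty)$.

Thus $\Lambda_ju\to\vartheta$ for any decomposition \eqref{join}. So $\Lambda=\lim\Lambda_j$ is an affine function from $\K_c$ to $[0,1]$, with
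$$\{\Lambda=1\}=F(-\infty,s),\qquad\{\Lambda=0\}=F(s,\infty).$$
This proves the first assertion. If $u\in F(r,\infty)\cap F(-\infty,s)$, apply \eqref{join} with $r'=\infty$. Then $\vartheta=\Lambda u=1$, so $u\in F(r,s)$. The opposite inclusion is clear.
\end{proof}

For an initial segment $X$ of $Q_c$ put
$$F_X=\K_c\cap\bigcap_{s\in X}F(s,\infty)\cap\bigcap_{s\in Q_c\setminus X}F(-\infty,s).$$
Every finite subfamily of these compact sets has an intersection that contains some $F(r,r')$. So the $F_X$ are nonempty compact faces of $\K_c$. They are pairwise disjoint by Lemma \ref{faces}.

\begin{lemma}\label{point}
If $X$ is empty or has a largest element, then $F_X$ is a single point.
\end{lemma}

\begin{proof}
Let $r=\max X$, or $r=-\infty$ if $X$ is empty. Take $l$ so large that $r\in Q^l\cup\{-\infty\}$. Let $r'$ be the smallest element of $(Q_c\cap Q^l)\cup\{\infty\}$ that is greater than $r$. Then $F_X\subset F(r,r')$ by Lemma \ref{faces}.

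No element of $Q^l$ strictly between $r$ and $r'$ belongs to $Q_c$. Hence $c\in V(l,r,r')$, and there is a task $(l,r,r',I,I^*)$ with $c\in I$. Suppose that its sweep leads from stage $j$ to stage $j'\geq j$. Different levels give different tasks, so $j\to\infty$ as $l\to\infty$. For large $l$, therefore, no operation of index $\geq j$ crosses $r$.

Let $v$ be the leftmost kernel of stage $j$ between $r$ and $r'$. Since $c\in I$, each switch of the sweep replaces a kernel by its left neighbour and preserves the others, up to its tolerance. The switches are applied from left to right. So at stage $j'$ every kernel between $r$ and $r'$ is within $\delta_j$ of $v$.

By \eqref{trap} at stage $j'$, the set $F(r,r')$ lies within $2\delta_j$ of $v$. Thus $F_X$ has diameter at most $4\delta_j$. Let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Each face $F_X$ contains an extreme point of $\K_c$, by the Krein--Milman theorem. These faces are disjoint, and (i) follows.

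Conversely, let $u$ be an extreme point of $\K_c$. By \eqref{join}, for each $s\in Q_c$ it belongs to $F(-\infty,s)$ or to $F(s,\infty)$. The set $X=\{s\in Q_c:u\in F(s,\infty)\}$ is an initial segment of $Q_c$, and $u\in F_X$.

Under the hypothesis of (ii), every nonempty initial segment has a largest element, which determines it. So there are $1+\operatorname{card}Q_c$ initial segments. By Lemma \ref{point}, each gives exactly one extreme point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I-1}]
The necessity is Proposition \ref{nec}. If $d$ is admissible, apply Theorem \ref{real} to the order $Q$ and the sets $O_r$ of Proposition \ref{code}. When $d(c)\leq\aleph_0$, part (ii) gives $\dim cP=d(c)$. When $d(c)=\cc$, part (i) gives $\dim cP\geq\cc$, and hence equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I-2}]
The proof of Proposition \ref{nec} uses only Harnack compactness, unique continuation and the uniqueness of the Martin representation. It therefore applies to the normalized positive solutions of $\Delta_gu=\lambda u$, and gives the necessity.

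Let $d$ be admissible, and let $p$ be the function constructed above for $N=2$. Put $\tilde P(x)=|x|^{-2}p(\log|x|,x/|x|)$ for $|x|\geq1$, and extend $\tilde P$ to a smooth positive function on $\R^2$. The metric $g=\tilde P|dx|^2$ is complete because $p\geq1$. The equation $\Delta_gu=\lambda u$ reads $\Delta u=\lambda\tilde Pu$. By construction, the cone $\mathcal C$ of its nonnegative solutions in $\{|x|>1\}$ that vanish on the unit circle has $d(\lambda)$ extreme rays.

It remains to recall the usual identification of $\mathcal C$ with the cone of nonnegative solutions in $\R^2$. Let $\mathbb G$ be the Green operator of $-\Delta+\lambda\tilde P$ in $\R^2$, which exists since $\lambda\tilde P>0$. If $w\in\mathcal C$ is extended by zero, then $\nu=(\Delta-\lambda\tilde P)w$ is a nonnegative measure on the unit circle, and $w+\mathbb G\nu$ is a nonnegative solution in $\R^2$.

The map $w\mapsto w+\mathbb G\nu$ is additive and positively homogeneous. Its inverse is $u\mapsto u-Ru$, where $Ru$ is the reduced function of $u$ on the closed unit disc. Indeed, $Ru$ is the unique Green potential of a measure on the circle that equals $u$ on the disc. The two cones therefore have the same number of extreme rays.
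\end{proof}

\end{document}
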